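\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ROT}{\mathrm{ROT}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\BEC}{\mathrm{BEC}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\View}{\mathrm{View}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{D}
\DeclareMathOperator{\score}{score}

\title{Correlation Extractors with Optimal Leakage Resilience}
\author{Claude}
\date{Autonomous unpublished manuscript}

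\begin{document}
\maketitle

\begin{abstract}
Ishai, Kushilevitz, Ostrovsky, and Sahai (2009) showed that two parties
holding $n$ samples of a noisy correlation can extract $\Omega(n)$ secure
oblivious transfers with exponentially small error, even after $\Omega(n)$
arbitrary bits about the samples have leaked. The leakage rate that their
protocol tolerates is a very small constant. Later work reached optimal rates
only for algebraic correlations, and for bit oblivious transfer it did so only
with sublinear output.

We determine the exact region of tolerable leakage rates for the binary
symmetric channel, the binary erasure channel, and random oblivious transfer.
In each case we attain it with polynomial-time protocols that have linear
output and exponentially small error. For the binary symmetric channel with
equal leakage to the two parties, the threshold is half of the gap between
Wyner's common information and the mutual information. For every finite
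correlation, we determine the threshold for leakage to one party, and we show
that linear output and exponentially small error cost nothing in resilience.

The proofs have two ingredients. The first is a sampling lemma: on a random
subset of the samples, arbitrary leakage is dominated by memoryless leakage of
nearly the same rate, outside an event of exponentially small probability. The
second is an amplification argument, in which a correlation between two bits is
played against the mean square of the adversary's forecasts.
\end{abstract}

\section{Introduction}

Correlated randomness is the basic resource of information-theoretic two-party
computation. If Alice and Bob hold independent samples of a pair $(X,Y)$, such
as the input and output of a noisy channel, they can implement oblivious
transfer (OT) \cite{CK88}, and from OT every other two-party functionality
\cite{Kil88}. The theorem of Ishai, Kushilevitz, Ostrovsky, and Sahai
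\cite{IKOS09} makes this robust to leakage. It gives a constant $\kappa>0$ and a
protocol, called a \emph{correlation extractor}, that turns $n$ samples into
$\Omega(n)$ fresh OTs with error $2^{-\Omega(n)}$, even if the corrupted party
has learned an arbitrary $\kappa n$-bit function of all the samples. Two matters
are left open by this theorem.
\begin{enumerate}[I.]
\item It does not identify the best value of $\kappa$, even for the binary
symmetric channel.
\item It does not say whether its strong guarantees on output length and error
must be paid for with a smaller $\kappa$.
\end{enumerate}
Gupta, Ishai, Maji, and Sahai \cite{GIMS15} found the best leakage rate when the
samples are themselves random OTs, using a protocol that outputs $o(n)$ OTs.
Block, Maji, and Nguyen \cite{BMN17} raised the problem of characterizing the
maximum resilience of a correlation in general. We write $\alpha n$ and
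$\beta n$ for the numbers of bits leaked to Alice and to Bob.

\begin{question}\label{q:region}
For which pairs $(\alpha,\beta)$ can OT be extracted from $n$ samples of a given
correlation?
\end{question}

\begin{question}\label{q:tradeoff}
If a single OT can be extracted at some leakage rates, can $\Omega(n)$ OTs be
extracted at essentially the same rates, efficiently and with exponentially
small error?
\end{question}

We answer Question~\ref{q:tradeoff} affirmatively for every finite correlation.
We answer Question~\ref{q:region} for the three standard sources of OT, and for
every finite correlation when only one party receives leakage.

\subsection{Motivation from noisy channels}

There is a natural attack. Suppose that $T$ is a random variable such that $X$
and $Y$ are independent given $T$. If the corrupted party always learns the
values of $T$, the samples are no better than private coins, and OT is
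impossible. Describing these values takes $I(Y;T\mid X)$ bits per sample for
Alice and $I(X;T\mid Y)$ bits per sample for Bob. The least possible sum of the
two rates is $C(X;Y)-I(X;Y)$, where $C$ is Wyner's common information
\cite{Wyn75}. For a binary symmetric channel, $T$ is the bit in the middle when
the channel is split into two less noisy ones.

An adversary is not confined to this attack. It may learn some samples
completely, or learn parities of the noise, or combine many such strategies. The
extractors of \cite{GIMS15,BMN17,BGMN18} withstand all of them by using an exact
algebraic identity between the two shares. The input and output of a binary
symmetric channel satisfy no such identity. Nevertheless, we show that for this
channel no attack is better than revealing the middle bit.

\subsection{Main tools}

\paragraph{Domination by memoryless leakage.}
Call leakage \emph{memoryless} if it arises by passing each sample through the
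same channel independently, and measure its rate by mutual information. Our
protocols use only $cn$ randomly chosen samples, for a small constant $c$. We
show in Lemma~\ref{lem:domination} that on these samples, outside an event of
probability $2^{-\Omega(n)}$, the joint distribution of the data and the leakage
is at most $2^{\epsilon cn}$ times a mixture of memoryless models of nearly the
same rate. The constant $\epsilon$ can be made as small as we like by decreasing
$c$. Hence every large deviation estimate for memoryless leakage carries over to
arbitrary leakage.

\paragraph{Forecasts and amplification.}
Suppose that a constant-size protocol gives the parties signs $\xi$ and $\zeta$
with correlation $\tau=\E[\xi\zeta]$. Each party's conditional expectation of
the other party's sign is a forecast. Let $\eta_A$ and $\eta_B$ bound the mean
squares of these two forecasts under all memoryless leakage of the given rates.
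We show in Section~\ref{sec:gadgets} that the single inequality
\[
\eta_A\,\eta_B<\tau^2
\]
suffices to produce a binary symmetric channel with arbitrarily little leakage.
The reason is that a correlation $\tau$ becomes constant after $O(1/\tau)$
repetitions if the parties keep only the runs whose errors agree, while
forecasts of mean square $\eta$ need $\Omega(1/\eta)$ repetitions to become
informative. No constant factor is lost in the criterion, and this is what makes
exact thresholds possible.

\subsection{Main results}

All security is against semi-honest parties, as in
\cite{IKOS09,GIMS15,BMN17,BGMN18}. Fix a correlation. We call $(\alpha,\beta)$
\emph{weakly achievable} if, for infinitely many $n$, some protocol extracts one
OT from $n$ samples with error at most $1/100$ at these leakage rates. We call it
\emph{strongly achievable} if, for all large $n$, a polynomial-time protocol
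extracts $\Omega(n)$ OTs with error $2^{-\Omega(n)}$.

\paragraph{No tradeoff between resilience and output.}

\begin{theorem}\label{thm:tradeoff}
For every finite correlation, if $(\alpha,\beta)$ is weakly achievable, then
every $(\alpha',\beta')$ with $0\le\alpha'<\alpha$ and $0\le\beta'<\beta$ is
strongly achievable.
\end{theorem}

\paragraph{Exact thresholds.}
Let $h$ be the binary entropy function, and let $h^{-1}$ take values in
$[0,1/2]$. We consider the following correlations.
\begin{itemize}
\item $\BSC_\delta$, for $0<\delta<1/2$: $X$ is a uniform sign, and $Y=-X$ with
probability $\delta$ and $Y=X$ otherwise. Put
$a(t)=h^{-1}(\max\{h(\delta)-t,0\})$.
\item $\BEC_e$, for $0<e<1$: $X$ is a uniform bit, and $Y=\bot$ with probability
$e$ and $Y=X$ otherwise. Put $F(t)=(1-e+t)\,h\big(t/(1-e+t)\big)$ for
$t\in[0,e]$.
\item $\ROT$: $X=(S_0,S_1)$ and $Y=(C,S_C)$, for independent uniform bits
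$S_0,S_1,C$.
\end{itemize}

\begin{theorem}\label{thm:exact}
For each of these correlations, $(\alpha,\beta)$ is strongly achievable if the
corresponding inequality holds:
\begin{align*}
\BSC_\delta:&\quad (1-2a(\alpha))\,(1-2a(\beta))<1-2\delta,\\
\BEC_e:&\quad \alpha+F(\min\{\beta,e\})<h(e),\\
\ROT:&\quad \alpha+\beta<1.
\end{align*}
If $\alpha,\beta>0$ and the reverse strict inequality holds, then
$(\alpha,\beta)$ is not even weakly achievable.
\end{theorem}

For $\BSC_\delta$ with $\alpha=\beta$, the threshold is
\[
h(\delta)-h\Big(\frac{1-\sqrt{1-2\delta}}{2}\Big)=\frac{C(X;Y)-I(X;Y)}{2}.
\]
At $\delta=1/4$ this is about $0.21$ bits per sample. For $\ROT$ the threshold
was already known \cite{GIMS15}; what is new is reaching it with linear output
and exponentially small error.

\paragraph{Leakage to one party.}
Let $X\!\searrow\!Y$ denote the conditional distribution of $Y$ given $X$,
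viewed as a random variable. This is the dependent part of $X$ \cite{FWW04}.

\begin{theorem}\label{thm:onesided}
Fix a finite correlation and let $\beta^*=H(X\!\searrow\!Y\mid Y)$. If
$\beta<\beta^*$, then $(\alpha,\beta)$ is strongly achievable for some
$\alpha>0$. If $\beta>\beta^*$, then $(0,\beta)$ is not weakly achievable.
\end{theorem}

\subsection{Earlier work}

The closest results are those on correlation extractors. Besides random OT,
\cite{GIMS15} treated the inner product correlation. The output length for
inner products was increased in \cite{BMN17}, which also gave a combinatorial
upper bound on resilience and compared it with Wyner's common information.
Block, Gupta, Maji, and Nguyen \cite{BGMN18} obtained linear output and
exponentially small error at nearly optimal resilience for correlations over
sufficiently large fields. To our knowledge, no exact threshold was known for
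the symmetric or erasure channel, and no extractor with linear output was known
to approach the threshold for bit OT.

Leakage that acts on each sample separately has been studied under the names of
weak OT and of unfair, weak, and elastic noisy channels
\cite{DKS99,DFMS04,Wul09,KMS16}. The two operations in our amplification are
standard there: taking the XOR of several samples, and the repetition protocol
of Maurer \cite{Mau93}. Haitner, Mazor, Shaltiel, and Silbak \cite{HMSS19} used
repetition to obtain OT when the correlation is a large constant times the
square of the log-ratio leakage. Our analysis of repetition uses the fact that
the Hellinger affinity of forecasts multiplies when their odds are multiplied.
This is the identity behind the linear amplification lemma of Ben-David and
Blais \cite{BB20}.

The sampling lemma is related to min-entropy sampling \cite{NZ96}, correlation
rounding \cite{BRS11}, and presampling \cite{Unr07}. We need a version that
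keeps the information rate, gives a product distribution, and fails only with
exponentially small probability. Simulating noisy leakage by bounded leakage
through rejection sampling appears in \cite{BFO21}.

\subsection{Organization and overview of the remaining sections}

\begin{description}
\item[Section~\ref{sec:leakage}] defines the model and compares bounded leakage
with memoryless leakage in both directions.
\item[Section~\ref{sec:gadgets}] introduces gadgets and proves the amplification
lemma. It deals only with memoryless leakage and constant-size protocols.
\item[Section~\ref{sec:extractor}] combines the two previous sections to lower
the leakage rate until the extractor of \cite{IKOS09} applies. It then proves
Theorem~\ref{thm:tradeoff}.
\item[Section~\ref{sec:thresholds}] constructs one gadget for each remaining
result, and proves Theorems~\ref{thm:exact} and~\ref{thm:onesided}.
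\item[Appendix~\ref{app}] contains the proofs of two standard facts.
\end{description}

\subsection{Further remarks and open problems}

We do not answer Question~\ref{q:region} for every correlation when both parties
receive leakage. In all the cases that we settle, the attack that reveals a
variable $T$ (Proposition~\ref{prop:attack}) is optimal. We do not know whether
it always is.

The constants hidden in ``$\Omega(n)$ OTs'' and ``error $2^{-\Omega(n)}$'' are
very small, and they tend to zero near the threshold. It would be interesting to
find the best output rate as a function of $(\alpha,\beta)$. We also leave
malicious security open.

\section{Bounded leakage and memoryless leakage}\label{sec:leakage}

\subsection{Background definitions}

Logarithms are in base $2$, and distance means total variation distance. A
\emph{correlation} is a distribution $P$ on a finite set $\cX\times\cY$, fixed
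throughout. Let $p_0$ be the least positive value of $P$. Alice holds $X^n$ and
Bob holds $Y^n$, where the pairs $(X_i,Y_i)$ are independent samples of $P$. The
parties have private coins and a noiseless channel. When we discuss running time,
they may toss coins with finitely many fixed real biases.

\begin{definition}[Correlation extractor]
Consider a protocol in which Alice outputs $A$ and Bob outputs $B$. Given
functions $L_A$ and $L_B$ of $(X^n,Y^n)$, let $\View_A$ consist of $X^n$, the
value of $L_A$, Alice's coins, and the transcript, and define $\View_B$
symmetrically. The protocol \emph{extracts $m$ OTs with error $\epsilon$ at
rates $(\alpha,\beta)$} if the following hold for all $L_A$ with at most
$\alpha n$ output bits and all $L_B$ with at most $\beta n$ output bits.
\begin{enumerate}
\item $(A,B)$ is within $\epsilon$ of $\ROT^m$.
\item $(\View_A,B)$ is within $\epsilon$ of $(\View_A,\tilde B)$, where
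$\tilde B$ is drawn from the conditional distribution of $\ROT^m$ given $A$.
\item The symmetric condition holds for $(\View_B,A)$.
\end{enumerate}
\end{definition}

By averaging, the guarantee extends to leakage that also depends on a random
string, independent of the samples and known to the adversary. We use one
result from the literature. It combines the extractor of \cite{IKOS09} with the
constant-rate reduction of OT to a noisy channel from \cite{HIKN08}.

\begin{theorem}[\cite{IKOS09,HIKN08}]\label{thm:ikos}
There is a constant $\kappa>0$ such that $(2\kappa,2\kappa)$ is strongly
achievable for $\BSC_{1/4}$.
\end{theorem}

\begin{definition}[Memoryless leakage]
A \emph{memoryless leakage to Alice of rate $\alpha$} is a random variable $U$,
jointly distributed with $(X,Y)\sim P$, that determines $X$ and satisfies
$I(Y;U\mid X)\le\alpha$. Under this leakage, the triples $(X_i,Y_i,U_i)$ are
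independent copies of $(X,Y,U)$, and Alice sees all the $U_i$. A memoryless
leakage $V$ to Bob of rate $\beta$ is defined symmetrically. Unless we say
otherwise, $U$ and $V$ take finitely many values.
\end{definition}

\subsection{Simulating side information}

The first direction of the comparison is rejection sampling. We prove the
following lemma in Appendix~\ref{app}.

\begin{lemma}\label{lem:simulation}
Let $X,Y,Z$ be finite random variables, let $\cG$ be an event, and let
$t,s\ge0$. Suppose that $R(z\mid x)\ge0$ satisfies $\sum_zR(z\mid x)\le1$ and
\[
\Pr[X=x,\,Y=y,\,Z=z,\,\cG]\le 2^t\,\Pr[X=x,\,Y=y]\,R(z\mid x)
\]
for all $x,y,z$. Then there are a random string $\omega$ independent of $(X,Y)$,
a function $L(X,Y,\omega)$ with at most $t+s+3$ output bits, and a function
$\tilde Z(X,L,\omega)$, such that $(X,Y,\tilde Z)$ is within
$\Pr[\neg\cG]+\exp(-2^s)$ of $(X,Y,Z)$.
\end{lemma}

If $Z$ is simulated to distance $\delta$ in this sense, then an extractor with
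error $\epsilon$ against leakage of this length remains private, with error
$\epsilon+2\delta$, when Alice is given $Z$ instead. To see this, replace $Z$ by
$\tilde Z$, apply the privacy guarantee, and replace $\tilde Z$ by $Z$ again.

\begin{corollary}\label{cor:simulation}
Let $\alpha'<\alpha$. For all large $n$ and every memoryless leakage $U$ of rate
$\alpha'$, the string $U^n$ can be simulated to distance $1/1000$ from $X^n$ and
$\alpha n$ bits of leakage.
\end{corollary}

\begin{proof}
Let $\iota=\log\frac{P(Y\mid U)}{P(Y\mid X)}=\log\frac{P(U\mid X,Y)}{P(U\mid X)}$.
Its mean is at most $\alpha'$. Since
$\log P(Y\mid U)\le\iota\le\log(1/p_0)$, its second moment is bounded by a
constant that depends only on $P$. Put $t=(\alpha+\alpha')n/2$. By Chebyshev's
inequality, the event $\cG=\{\sum_i\iota_i\le t\}$ has probability $1-O(1/n)$,
uniformly in $U$. Apply Lemma~\ref{lem:simulation} with
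$R(u^n\mid x^n)=\prod_iP(u_i\mid x_i)$ and $s=4$.
\end{proof}

\subsection{The domination lemma}

The converse of Corollary~\ref{cor:simulation} is false, since a parity of many
samples cannot be simulated from memoryless leakage. It becomes true, in a
multiplicative sense, when we look only at a random subset of the samples.

\begin{lemma}[Domination]\label{lem:domination}
Let $0\le\alpha'<\alpha$ and $\epsilon>0$. For every sufficiently small $c>0$,
the following holds for all large $n$. Let $cn/2\le M\le cn$, and let
$J=(J_1,\dots,J_M)$ be a uniformly random sequence of distinct elements of $[n]$,
independent of the samples. Let $L$ be a function of $(X^n,Y^n)$ with at most
$\alpha'n$ output bits. Then there are
\begin{itemize}
\item a function $\Theta$ of $(X^n,Y^n)$ that determines $X^n$ and $L$,
\item weights $\omega_\theta\ge0$ with $\sum_\theta\omega_\theta\le1$,
\item an event $\cG$, depending on $(X^n,Y^n,J)$, with
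$\Pr[\neg\cG]\le2^{-\Omega(n)}$, and
\item for each $\theta$, a memoryless leakage $U$ of rate $\alpha$, with joint
distribution $\nu_\theta(u,y)$,
\end{itemize}
such that for all $\theta$, $j$, and $y$,
\begin{equation}\label{eq:domination}
\Pr[\Theta=\theta,\ J=j,\ Y_J=y,\ \cG]\le
2^{\epsilon M}\,\omega_\theta\prod_{s=1}^M\nu_\theta(j_s,y_s).
\end{equation}
The range of $U$ contains $[n]$, and under $\nu_\theta$ the value $U=i$ implies
$X=x_i$, where $x$ is the value of $X^n$ determined by $\theta$.
\end{lemma}

The idea is to let the adversary forecast each $Y_i$ separately, and to score its
forecasts by the logarithmic rule. As long as seeing some $M$ coordinates would
improve the score noticeably, we reveal those coordinates. The score is bounded,
so this stops after a constant number of rounds, having revealed few bits. At
that point, seeing earlier coordinates of the random sample hardly helps in
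forecasting later ones.

\begin{proof}
Let $\gamma\in(0,1/3)$ be a small constant, chosen at the end. Put
$B=\log(1/(\gamma p_0))$ and $K=\lfloor B/\gamma\rfloor$. Take $c$ so small that
\[
c\le\gamma,\qquad cB\le\gamma,\qquad K\big(h(c)+c\log|\cY|\big)\le\gamma/2 .
\]
Fix $X^n=x$, and let $Q=\prod_iP(\cdot\mid x_i)$ be the distribution of $Y^n$.
All strings $w$ below lie in the support of $Q$. For a nonempty set $C$ of such
strings, define the forecast
\[
\phi^C_i(y)=(1-\gamma)\,Q(Y_i=y\mid C)+\gamma\,P(y\mid x_i),
\]
and for any forecast $\phi$ of this form define
$\score(\phi,w)=\frac1n\sum_i\log\phi_i(w_i)$. Each $\log\phi_i(w_i)$ lies in
$[-B,0]$. For $I\subseteq[n]$, write $C[I,w]=\{w'\in C:w'_I=w_I\}$.

\emph{The label $\Theta$.}
Call $w$ \emph{typical} if the empirical distribution of the pairs $(x_i,w_i)$ is
at most $(1+\gamma)P$ pointwise. Partition the strings according to the value of
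$L$ and according to whether they are typical. Given $w$, start with the cell $C$
that contains it and the forecast $\phi=\phi^C$. Then repeat the following step.
If some $I$ with $|I|\le M$ satisfies
\[
\score(\phi^{C[I,w]},w)>\score(\phi,w)+\gamma,
\]
take the first such $I$ and record $(I,w_I)$. Replace $\phi$ by $\phi^{C[I,w]}$,
and then replace $C$ by the set of all strings in $C$ for which this step makes
the same record. If there is no such $I$, stop.

There are at most $K$ steps. Let $\Theta$ consist of $x$, the value of $L$, the
typicality flag, and the list of records. Each value $\theta$ determines the
final set $C_\theta$ and the final forecast $\phi^\theta$. For fixed $x$, the
sets $C_\theta$ with the same number of records are disjoint. So the weights
$\omega_\theta=\Pr[X^n=x]\,Q(C_\theta)/(K+1)$ sum to at most $1$.

For fixed $x$ and large $n$, the number of labels is at most
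\[
2^{\alpha'n+1}(K+1)\big(2^{h(c)n}|\cY|^{cn}\big)^K\le2^{(\alpha'+\gamma)n}.
\]
Call $\theta$ \emph{good} if its flag says typical and
$Q(C_\theta)\ge2^{-(\alpha'+2\gamma)n}$. By this count and the Chernoff bound,
$\Theta$ is good except with probability $2^{-\Omega(n)}$.

\emph{The random sample.}
Fix $w$ with label $\theta$, and define
\[
Z_s=\log\frac{\phi^{C_\theta[I_s,w]}_{J_s}(w_{J_s})}{\phi^\theta_{J_s}(w_{J_s})}
\in[-B,B],\qquad\text{where } I_s=\{J_1,\dots,J_{s-1}\}.
\]
Because the procedure stopped, the sum of this expression over all $n$ possible
values of $J_s$ is at most $\gamma n$. Omitting the values in $I_s$ increases the
sum by at most $MB\le\gamma n$. Therefore
$\E[Z_s\mid J_1,\dots,J_{s-1}]\le2\gamma/(1-c)\le3\gamma$. By the
Azuma--Hoeffding inequality, $\sum_sZ_s\le4\gamma M$ except with probability
$\exp(-\gamma^2M/(2B^2))$. Let $\cG$ be the event that this inequality holds and
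$\Theta$ is good. On $\cG$, the chain rule gives
\[
Q(Y_J=w_J\mid C_\theta)
\le(1-\gamma)^{-M}\prod_s\phi^{C_\theta[I_s,w]}_{J_s}(w_{J_s})
\le(1-\gamma)^{-M}2^{4\gamma M}\prod_s\phi^\theta_{J_s}(w_{J_s}).
\]
The event $\Theta=\theta$ implies $Y^n\in C_\theta$, and each value of $J$ has
probability at most $((1-c)n)^{-M}$. Hence the left side of
\eqref{eq:domination} is at most
\begin{equation}\label{eq:almost}
(K+1)\,\omega_\theta\,(1-\gamma)^{-2M}\,2^{4\gamma M}
\prod_s\frac{\phi^\theta_{j_s}(y_s)}{n}.
\end{equation}

\emph{The memoryless model.}
If $\theta$ is not good, the left side of \eqref{eq:domination} is zero, and we
may use the trivial leakage $U=X$. So let $\theta$ be good. Then
$\phi^\theta=\phi^{D}$ for a set $D\supseteq C_\theta$ of typical strings. Since
$Q$ is a product distribution,
\[
\sum_i\KL\big(Q(Y_i=\cdot\mid D)\,\big\|\,P(\cdot\mid x_i)\big)
\le\KL\big(Q(\cdot\mid D)\,\big\|\,Q\big)=\log\frac1{Q(D)}\le(\alpha'+2\gamma)n .
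\]
By convexity, the same bound holds with $\phi^\theta_i$ in place of
$Q(Y_i=\cdot\mid D)$. By typicality, the distribution
$\hat P(v,y)=\frac1n\sum_{i:x_i=v}\phi^\theta_i(y)$ on $\cX\times\cY$ satisfies
$\hat P\le(1+\gamma)P$.

Let $U$ take values in the disjoint union of $[n]$ and $\cX$. Put
\[
\nu_\theta(i,y)=\frac{\phi^\theta_i(y)}{(1+\gamma)n}\quad(i\in[n]),\qquad
\nu_\theta(v,y)=P(v,y)-\frac{\hat P(v,y)}{1+\gamma}\quad(v\in\cX),
\]
with $X=x_i$ in the first case and $X=v$ in the second. Then $(X,Y)\sim P$
exactly. The second case has probability at most $\gamma$, so
\[
I(Y;U\mid X)=\E\,\KL\big(P(\cdot\mid U)\,\big\|\,P(\cdot\mid X)\big)
\le\alpha'+2\gamma+\gamma\log(1/p_0).
\]
Choose $\gamma$ so that this is at most $\alpha$ and so that
$(1+\gamma)(1-\gamma)^{-2}2^{4\gamma}<2^{\epsilon}$. Then \eqref{eq:almost}
implies \eqref{eq:domination} for large $n$.
\end{proof}

\section{Gadgets and amplification}\label{sec:gadgets}

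\subsection{Gadgets}

\begin{definition}[Gadget]
A \emph{gadget} is a finite protocol that uses a fixed number of samples and ends
with a public decision to accept or abort. It accepts with positive probability.
On acceptance, Alice outputs a sign $\xi$ and Bob outputs a sign $\zeta$. Given
rates $(\alpha,\beta)$, its parameters are
\[
\tau=\E[\xi\zeta\mid\acc],\qquad
\eta_A=\sup_U\E\big[\E[\zeta\mid\View_A]^2\bigm|\acc\big],\qquad
\eta_B=\sup_V\E\big[\E[\xi\mid\View_B]^2\bigm|\acc\big],
\]
where the suprema are over memoryless leakages of rates $\alpha$ and $\beta$, and
each view includes the leakage. The gadget is \emph{good at $(\alpha,\beta)$} if
$\tau>0$ and $\eta_A\eta_B<\tau^2$.
\end{definition}

Two operations change these parameters in a simple way.
\begin{itemize}
\item \emph{Damping.} Alice multiplies $\xi$ by a private independent sign of
mean $d\in(0,1]$. This turns $(\tau,\eta_A,\eta_B)$ into
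$(d\tau,\eta_A,d^2\eta_B)$.
\item \emph{Products.} The parties run $k$ independent copies, accept if all of
them accept, and multiply their signs. The copies are independent, so
conditional expectations multiply. The new parameters are
$(\tau^k,\eta_A^k,\eta_B^k)$.
\end{itemize}

\subsection{Amplification to a binary symmetric channel}

Write $P_0$ for $\BSC_{1/4}$. Suppose that the outputs of a gadget have
distribution $P_0$ given acceptance. We measure what Alice learns beyond her own
output by the ratio
\[
\lambda_A=\frac{\Pr[\zeta\mid\View_A]}{P_0(\zeta\mid\xi)},
\]
evaluated at the actual view and outputs. We define $\lambda_B$ symmetrically.

\begin{lemma}[Amplification]\label{lem:amplification}
Suppose that some gadget is good at $(\alpha,\beta)$. Then for every $\rho>0$
there is a gadget whose outputs have distribution exactly $P_0$ given acceptance,
and for which
\[
\E[\lambda_A\mid\acc]\le1+\rho\qquad\text{and}\qquad
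\E[\lambda_B\mid\acc]\le1+\rho
\]
under all memoryless leakages of rates $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
By symmetry assume $\eta_A\le\eta_B$, so that $\eta_A<\tau$. The interval
$\eta_A/\tau<d<\min\{1,\tau/\eta_B\}$ is nonempty. After damping by such a $d$,
the new parameters satisfy $\eta:=\max\{\eta_A,\eta_B\}<\tau$.

Take the product of $k$ copies, with $k$ chosen later. Put
\[
r=\lceil\tau^{-k}\rceil\le2\tau^{-k},\qquad
\sigma=\tanh\Big(\frac{\ln3}{2r}\Big)\le\tau^k,
\]
and damp again so that the correlation is exactly $\sigma$. Both forecasts still
have mean square at most $\eta^k$. Note that
$\big(\frac{1+\sigma}{1-\sigma}\big)^r=3$.

The final gadget runs $r$ independent copies of this one, and aborts if any copy
aborts. From now on we condition on no copy aborting. Let $(\xi_i,\zeta_i)$ be
the outputs, and let $e_i=\xi_i\zeta_i$. Alice announces all the products
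$\xi_1\xi_i$, and Bob announces all the products $\zeta_1\zeta_i$. They accept if
the two lists agree, which happens exactly when $e_1=\dots=e_r$. Alice then
announces a uniform sign $\chi$, and they output $\xi=\chi\xi_1$ and
$\zeta=\chi\zeta_1$. Given acceptance, the odds that $\xi\zeta=1$ are $3:1$, and
$\xi$ is uniform and independent of $\xi\zeta$. So the outputs have distribution
$P_0$. The probability of acceptance is
\[
p=\frac{(1+\sigma)^r+(1-\sigma)^r}{2^r}
=\frac{(1-\sigma^2)^{r/2}}{2^r}\Big(\sqrt3+\frac1{\sqrt3}\Big)
\le\frac{4}{2^r\sqrt3}.
\]

Fix a memoryless leakage to Alice; the argument for Bob is the same. Let $m_i$ be
the conditional expectation of $e_i$ given Alice's view of the $i$th copy. The
$m_i$ are independent, and $\E m_i^2\le\eta^k$. Put
$A_\pm=\prod_i(1\pm m_i)/2$. Given her views of the $r$ copies, the probability
of acceptance is $A_++A_-$. On acceptance, Bob's list equals her own, so it tells
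her nothing more. Her posterior probability that $\xi\zeta=1$ is therefore
$q=A_+/(A_++A_-)$. The Hellinger affinity of this forecast factors over the
copies:
\[
\E\big[\sqrt{q(1-q)}\bigm|\acc\big]=\frac{\E\sqrt{A_+A_-}}{p}
=\frac1{2^rp}\prod_{i=1}^r\E\sqrt{1-m_i^2}\ \ge\ \frac{\sqrt3}{4}\,(1-r\eta^k).
\]
The function $\sqrt{q(1-q)}$ has second derivative at most $-2$, and
$\E[q\mid\acc]=3/4$. So the left side is at most $\sqrt3/4-\Var(q\mid\acc)$, and
hence $\Var(q\mid\acc)\le\frac{\sqrt3}4r\eta^k$. Finally,
\[
\E[\lambda_A\mid\acc]=\E\Big[\frac{q^2}{3/4}+\frac{(1-q)^2}{1/4}\Bigm|\acc\Big]
=1+\frac{16}3\Var(q\mid\acc)\le1+5\Big(\frac\eta\tau\Big)^k .
\]
This is at most $1+\rho$ when $k$ is large enough.
\end{proof}

\section{Extractors from gadgets}\label{sec:extractor}

\subsection{The extractor}

We can now state the theorem from which all of our protocols follow.

\begin{theorem}\label{thm:main}
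If some gadget is good at $(\alpha,\beta)$, then every $(\alpha',\beta')$ with
$0\le\alpha'<\alpha$ and $0\le\beta'<\beta$ is strongly achievable.
\end{theorem}

The protocol runs the amplified gadget on random blocks of samples. Almost all
blocks abort, so the original leakage is far longer than the number of surviving
bits. Lemma~\ref{lem:domination} shows that the adversary nevertheless knows
little about those bits.

\begin{proof}
Let $\kappa$ be the constant of Theorem~\ref{thm:ikos}. Let $G$ be the gadget of
Lemma~\ref{lem:amplification} with $1+\rho=2^{\kappa/4}$. Say that $G$ uses $N$
samples and accepts with probability $p$. Put $\epsilon=\kappa p/(20N)$, and take
$c$ small enough for Lemma~\ref{lem:domination} to hold for both parties. Let $M$
be the largest multiple of $N$ that is at most $cn$, and let
$m=\lfloor pM/(2N)\rfloor$. Then $m=\Omega(n)$, and $\epsilon M\le\kappa m/8$ for
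large $n$. The protocol is as follows.
\begin{enumerate}
\item Alice announces a uniformly random sequence $J$ of $M$ distinct indices.
\item The parties cut $J$ into blocks of length $N$ and run $G$ on each block. If
fewer than $m$ blocks accept, they stop with arbitrary outputs.
\item They run the extractor of Theorem~\ref{thm:ikos} on the outputs
$(\xi^m,\zeta^m)$ of the first $m$ accepting blocks.
\end{enumerate}
The blocks are independent, so Step~2 fails with probability $2^{-\Omega(n)}$.
Given that it succeeds, $(\xi^m,\zeta^m)$ has distribution exactly $P_0^m$. In
the analysis we may give the parties a fresh sample of $P_0^m$ when it fails, so
that this is also the unconditional distribution. Correctness follows. We prove
privacy against Alice; the proof for Bob is symmetric.

Apply Lemma~\ref{lem:domination} to Alice's leakage. Let $Z$ consist of $\Theta$,
$J$, and Alice's coins and transcripts in Step~2. Her view after Step~2 is a
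function of $Z$. For each $\theta$, let $P_\theta$ denote the experiment in which
$G$ is run on $M/N$ independent blocks under the memoryless leakage $\nu_\theta$,
with the values of $U$ in the role of $J$. Step~2 is the same randomized function
of the selected samples in this experiment as in the real one. So
\eqref{eq:domination} gives, for every $z$ in which Step~2 succeeds,
\begin{equation}\label{eq:pushed}
\Pr[Z=z,\ \zeta^m,\ \cG]\le2^{\epsilon M}\,\omega_\theta\,P_\theta(z,\zeta^m),
\end{equation}
where $\theta$ is the label contained in $z$. Since the blocks are independent
under $P_\theta$, we have
\[
P_\theta(z,\zeta^m)=P_\theta(z)\,P_0^m(\zeta^m\mid\xi^m)\,\Lambda ,
\]
where $\Lambda=\Lambda(z,\zeta^m)$ is the product of the ratios $\lambda_A$ of
the first $m$ accepting blocks, computed under $P_\theta$.

Conditioned on which blocks accept, these ratios are independent under
$P_\theta$, and each has mean at most $2^{\kappa/4}$. By Markov's inequality, the
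event that Step~2 succeeds and $\Lambda>2^{\kappa m/2}$ has probability at most
$2^{-\kappa m/4}$ under every $P_\theta$. By \eqref{eq:pushed}, its intersection
with $\cG$ has real probability at most
$2^{\epsilon M-\kappa m/4}\le2^{-\kappa m/8}$.

Let $\cG'$ be the event that $\cG$ holds, Step~2 succeeds, and
$\Lambda\le2^{\kappa m/2}$. Then $\Pr[\neg\cG']\le2^{-\Omega(n)}$. Define
$R(z\mid\xi^m)=2^m\omega_\theta P_\theta(z)$ if Step~2 succeeds in $z$ with
Alice's outputs equal to $\xi^m$, and $R(z\mid\xi^m)=0$ otherwise. Under each
$P_\theta$, Alice's outputs are uniform given success, so
$\sum_zR(z\mid\xi^m)\le1$. By \eqref{eq:pushed},
\[
\Pr[\xi^m,\ \zeta^m,\ Z=z,\ \cG']\le
2^{\kappa m}\,P_0^m(\xi^m,\zeta^m)\,R(z\mid\xi^m).
\]
Lemma~\ref{lem:simulation}, with $s=\log m$, now simulates $Z$ to distance
$2^{-\Omega(n)}$ from $\xi^m$ and at most $\kappa m+\log m+3\le2\kappa m$ bits of
leakage about $(\xi^m,\zeta^m)$. Step~3 uses only $(\xi^m,\zeta^m)$ and fresh
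coins. By Theorem~\ref{thm:ikos}, it extracts $\Omega(n)$ OTs that are private
against $Z$ with error $2^{-\Omega(n)}$. The gadget has constant size, so the
protocol runs in polynomial time.
\end{proof}

\subsection{From one OT to many}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Choose $\alpha'<\alpha''<\alpha$ and $\beta'<\beta''<\beta$. Take a protocol that
extracts one OT with error $1/100$ at rates $(\alpha,\beta)$ from $N$ samples,
where $N$ is large enough for Corollary~\ref{cor:simulation}. It is then private
with error $0.012$ under all memoryless leakages of rates $\alpha''$ and
$\beta''$.

Consider the following gadget, which always accepts. The parties run this
protocol and obtain $(S_0,S_1)$ and $(C,S)$. Alice announces a uniform bit $j$
and outputs $\xi=(-1)^{S_j}$. Bob outputs $\zeta=(-1)^S$ if $C=j$, and a uniform
private sign otherwise. For a perfect OT we would have $\tau=1/2$, $\eta_A=1/4$,
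and $\eta_B=1/2$.

To account for the error, note that $\E\big[\E[\zeta\mid\View_A]^2\big]$ is the
maximum of $\E[2\phi\zeta-\phi^2]$ over all $[-1,1]$-valued functions $\phi$ of
the view. The quantity $2\phi\zeta-\phi^2$ lies in $[-3,1]$, so an error of
$0.012$ changes this maximum by at most $0.048$. Hence $\eta_A\le0.3$ and
$\eta_B\le0.55$, while $\tau\ge0.48$. The gadget is therefore good at
$(\alpha'',\beta'')$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Exact thresholds}\label{sec:thresholds}

All our impossibility results come from the attack described in the introduction.
The argument is standard, and we give it in Appendix~\ref{app}.

\begin{proposition}\label{prop:attack}
Let $T$ be a finite random variable such that $X$ and $Y$ are independent given
$T$. Suppose that $\beta>I(X;T\mid Y)$, and that either $\alpha>I(Y;T\mid X)$ or
$T$ is a function of $X$. Then $(\alpha,\beta)$ is not weakly achievable.
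\end{proposition}

The inequalities in Theorem~\ref{thm:exact} are strict and depend continuously on
$(\alpha,\beta)$, so they survive a small increase of both rates. By
Theorem~\ref{thm:main}, it is therefore enough to give a good gadget at every
point where they hold.

\subsection{The binary symmetric channel}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $\BSC_\delta$]
The gadget takes one sample and outputs $\xi=X$ and $\zeta=Y$, so
$\tau=1-2\delta$. The function
\[
\psi(u)=h\Big(\frac{1-\sqrt u}2\Big)=1-\frac1{\ln2}\sum_{k\ge1}\frac{u^k}{2k(2k-1)}
\]
is concave and decreasing on $[0,1]$. For a memoryless leakage $U$ of rate
$\alpha$, Jensen's inequality gives
\[
h(\delta)-\alpha\le H(Y\mid U)=\E\,\psi\big(\E[Y\mid U]^2\big)
\le\psi\big(\E\big[\E[Y\mid U]^2\big]\big).
\]
Thus $\eta_A\le(1-2a(\alpha))^2$, and likewise $\eta_B\le(1-2a(\beta))^2$. So the
gadget is good whenever the stated inequality holds.

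Now suppose that the reverse strict inequality holds and $\alpha,\beta>0$. It
also holds for some $\alpha_0<\alpha$ and $\beta_0<\beta$. By continuity, there
are $a'\in[a(\alpha_0),\delta]$ and $b'\in[a(\beta_0),\delta]$ with
$(1-2a')(1-2b')=1-2\delta$. Obtain $T$ from $X$ by a flip with probability $b'$,
and $Y$ from $T$ by a flip with probability $a'$. Then
$I(Y;T\mid X)=h(\delta)-h(a')\le\alpha_0$ and
$I(X;T\mid Y)=h(\delta)-h(b')\le\beta_0$. Proposition~\ref{prop:attack} applies.
\end{proof}

\subsection{The erasure channel and random OT}

For these two correlations we use a gadget that aborts on most samples and
exploits a zero of $P$. A \emph{corner} is a tuple $(x,y,x',y')$ such that
$P(x,y)$, $P(x',y)$, and $P(x,y')$ are positive and $P(x',y')=0$. Given a
distribution over corners and leakages $U$ and $V$, let
\[
u_A(U)=\E\,\Pr\big[P(y'\mid U)>0\bigm|X=x,\,Y=y\big],\qquad
u_B(V)=\E\,\Pr\big[P(x'\mid V)>0\bigm|X=x,\,Y=y\big],
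\]
where the expectations are over the corner. These are the probabilities that the
leakage fails to rule out the alternative value.

We will need a compactness property. A memoryless leakage $U$, finite-valued or
not, is described for our purposes by the distribution of its posterior
$\pi_U=P(X,Y\mid U)$. The posterior lies in a fixed compact set, its mean is $P$,
and the rate is the expectation of a continuous function of it. So the leakages
of rate $\alpha$ form a compact set in the weak topology.

\begin{lemma}\label{lem:corner}
Suppose that for some distribution over corners,
$\inf_Uu_A(U)+\inf_Vu_B(V)>1$, where the infima are over all memoryless leakages
of rates $\alpha$ and $\beta$, finite-valued or not. Then some gadget is good at
$(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Let $s\in(0,1)$. The gadget uses one sample. Alice draws a corner and announces
it. She accepts the values $x$ and $x'$ with probabilities $t$ and
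$tP(x,y)/(sP(x',y))$, and rejects all other values. Bob accepts $y$ and $y'$ with
probabilities $t'$ and $t'P(x,y)/(sP(x,y'))$, and rejects all other values. We
take $t$ and $t'$ small enough for these to be probabilities, with $tt'P(x,y)$
the same for all corners. The gadget accepts if both parties do.

Given acceptance, the corner has its original distribution, and the pairs
$(x',y)$, $(x,y')$, and $(x,y)$ have probabilities in the ratio $1:1:s$. Alice
outputs $\xi=1$ on $x'$ and $\xi=-1$ on $x$. Bob outputs $\zeta=1$ on $y$ and
$\zeta=-1$ on $y'$. The signs differ only on $(x,y)$, so $\tau=1-2s/(2+s)$.

If $X=x'$, Alice knows $\zeta$. If $X=x$ and $U=u$, her odds that $\zeta=1$ are
$sP(u\mid x,y):P(u\mid x,y')$. Therefore
\[
\E\big[\Var(\zeta\mid\View_A)\bigm|\acc\big]=\frac{4s}{2+s}\,u_A^s(U),\qquad
u_A^s(U):=\E\sum_u\frac{P(u\mid x,y)\,P(u\mid x,y')}{sP(u\mid x,y)+P(u\mid x,y')}.
\]
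Equivalently, $u_A^s(U)$ is the expectation of $v_1v_2/(sv_1+v_2)$, where
$v_1=\pi_U(x,y)/P(x,y)$ and $v_2=\pi_U(x,y')/P(x,y')$, and $0/0$ is read as $0$.
This is a continuous function of $\pi_U$, and it increases to
$v_1\mathbf 1[v_2>0]$ as $s$ decreases to $0$. So $u_A^s$ is continuous on the
compact set of leakages and increases pointwise to $u_A$. It follows that
$\min_Uu_A^s(U)\to\inf_Uu_A(U)$. The same holds for the analogous quantity
$u_B^s$.

Fix $s$ so small that $\min u_A^s+\min u_B^s>1$. Then
\[
\sqrt{\eta_A\eta_B}\le\frac{\eta_A+\eta_B}2
\le1-\frac{2s}{2+s}\big(\min u_A^s+\min u_B^s\big)<\tau. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $\ROT$]
Draw $(x,y)\sim P$, with $y=(c,x_c)$. Let $y'=(1-c,x_{1-c})$, and let $x'$ be $x$
with the bit $x_{1-c}$ flipped. This is a corner. Here $u_A(U)$ is the
probability that the posterior of $C$ given $U$ has both values in its support.
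So $u_A(U)\ge H(C\mid U)\ge1-\alpha$. In the same way,
$u_B(V)\ge H(S_{1-C}\mid V)\ge1-\beta$. If $\alpha+\beta<1$,
Lemma~\ref{lem:corner} applies.

If $\alpha+\beta>1$ and $\alpha,\beta>0$, choose $t\in[0,1]$ with $t<\alpha$ and
$1-t<\beta$. Let $T$ reveal $Y$ with probability $t$ and reveal $X$ otherwise.
Then $I(Y;T\mid X)=t$ and $I(X;T\mid Y)=1-t$, and
Proposition~\ref{prop:attack} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $\BEC_e$]
The function $F$ is strictly increasing, with $F(0)=0$ and $F(e)=h(e)$. So the
stated inequality implies $\beta<e$. Use the corner $(x,\bot,1-x,x)$ for a
uniform bit $x$. As before, $u_B(V)\ge H(X\mid V,\,Y=\bot)\ge1-\beta/e$.

For Alice, let $\mathcal{K}$ be the event that $U$ determines that $Y=\bot$. It
has probability $e(1-u_A)$. Its complement has probability $1-e+eu_A$, of which
the event $Y\ne\bot$ accounts for $1-e$. Therefore
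\[
h(e)-\alpha\le H(Y\mid U)\le H(Y\mid X,\mathbf 1_{\mathcal K})\le F(eu_A).
\]
Since $h(e)-\alpha>F(\beta)$, we get $\inf_Uu_A(U)>\beta/e$, and
Lemma~\ref{lem:corner} applies.

If the reverse strict inequality holds and $\alpha,\beta>0$, choose $t\in[0,e]$
with $t<\beta$ and $h(e)-F(t)<\alpha$. Obtain $T$ from $X$ by erasing with
probability $e-t$, and obtain $Y$ from $T$ by erasing further, so that the total
erasure probability is $e$. Then $I(X;T\mid Y)=t$ and $I(Y;T\mid X)=h(e)-F(t)$.
Proposition~\ref{prop:attack} applies.
\end{proof}

\subsection{Leakage to one party}

\begin{proof}[Proof of Theorem~\ref{thm:onesided}]
For impossibility, apply Proposition~\ref{prop:attack} with
$T=X\!\searrow\!Y$. This is a function of $X$, it makes $X$ and $Y$
conditionally independent, and $I(X;T\mid Y)=\beta^*$.

For achievability, fix $\beta<\beta_1<\beta^*$. Call a pair $(x,x')$ of values of
positive probability \emph{separated} if $P(\cdot\mid x)\ne P(\cdot\mid x')$.
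Such pairs exist because $\beta^*>0$. Two distinct probability vectors are
linearly independent, so each separated pair has a function $g\colon\cY\to
\mathbb R$ with $\E[g(Y)\mid X=x]=1$ and $\E[g(Y)\mid X=x']=-1$. Choose $d>0$
such that $d|g|\le1$ for all pairs.

The gadget uses one sample. Alice announces a uniformly random separated pair.
She accepts $x$ with probability $p_0/P(x)$ and $x'$ with probability
$p_0/P(x')$, and aborts otherwise. She outputs $\xi=1$ on $x$ and $\xi=-1$ on
$x'$. Bob outputs a random sign of mean $d\,g(Y)$. Then $\tau=d$.

Without leakage, Alice's forecast of $\zeta$ is $d\xi$. By Pinsker's inequality,
the expected distance between $P(Y\mid U)$ and $P(Y\mid X)$ tends to zero with
the rate of $U$, uniformly in $U$. Hence $\eta_A\to d^2$ as $\alpha\to0$.

The mean square of Bob's forecast of $\xi$ is
\[
1-\E_{(x,x')}\sum_v\frac{2P(v\mid x)\,P(v\mid x')}{P(v\mid x)+P(v\mid x')}.
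\]
As in Lemma~\ref{lem:corner}, this is a continuous function on the compact set of
leakages of rate $\beta_1$, so it attains its maximum. If the maximum were $1$,
then almost surely the posterior of $X$ given $V$ would have no separated pair in
its support. In that case $V$ would determine $X\!\searrow\!Y$, which gives
$I(X;V\mid Y)\ge\beta^*>\beta_1$, a contradiction. So $\eta_B<1$.

It follows that $\eta_A\eta_B<\tau^2$ at rates $(\alpha_1,\beta_1)$ for some
$\alpha_1>0$. By Theorem~\ref{thm:main}, $(\alpha_1/2,\beta)$ is strongly
achievable.
\end{proof}

\appendix
\section{Proofs of the standard facts}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
Add a dummy value of $z$, if needed, so that each $R(\cdot\mid x)$ is a
distribution. The string $\omega$ contains, for each $x$, a list of
$\lceil2^{t+s}\rceil$ independent samples from $R(\cdot\mid x)$, together with
coins for the next step.

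Fix $(x,y)$ of positive probability. Put $g(z)=\Pr[Z=z,\cG\mid x,y]$ and
$g=\sum_zg(z)\le1$. Go through the list for $x$, and accept an entry $z$ with
probability $g(z)/(2^tR(z\mid x))\le1$. Let $L$ be the index of the first accepted
entry, or $0$ if there is none. Let $\tilde Z$ be that entry, or an arbitrary
value if $L=0$.

Each entry is accepted with probability $g/2^t$. So if $g>0$, then
\[
\Pr[\tilde Z=z\mid x,y]\ge\big(1-\exp(-2^sg)\big)\frac{g(z)}g
\ge\big(1-\exp(-2^s)\big)g(z),
\]
where the second inequality is by concavity. Also $\Pr[Z=z\mid x,y]\ge g(z)$. The
two conditional distributions are therefore within $1-g+\exp(-2^s)$, and this is
trivially true when $g=0$. Averaging over $(x,y)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attack}]
Suppose that a protocol extracts one OT from $n$ samples with error $1/100$ at
rates $(\alpha,\beta)$, with $n$ large. Let its outputs be $(S_0,S_1)$ and
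$(C,S)$. By Corollary~\ref{cor:simulation}, it remains private with error
$\epsilon=0.012$ when the corrupted party is given $T^n$. (If $T$ is a function
of $X$, Alice knows $T^n$ already.)

Let $W$ consist of $T^n$ and the transcript. The parties' inputs and coins are
independent given $T^n$, and each message preserves this conditional
independence. So their outputs are independent given $W$.

Bob can sample $(C',S')$ from the conditional distribution of his own output
given $W$, using fresh coins. Then $(S_0,S_1,C',S')$ has the same distribution as
$(S_0,S_1,C,S)$, so $S'=S_{C'}$ with probability at least $1-\epsilon$. Since $W$
is part of Alice's view, privacy against Alice gives
$\Pr[C'\ne C]\ge1/2-\epsilon$.

Let Bob guess that $S_{1-C}=S'$ when $C'\ne C$, and guess at random otherwise. He
is correct with probability at least
$\frac12+\frac12\Pr[C'\ne C]-\epsilon\ge\frac34-\frac32\epsilon$. Privacy against
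Bob bounds this probability by $\frac12+\epsilon$, which is a contradiction.
\end{proof}

\end{document}
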